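\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}

\title{Generic Existence of Equilibrium with Long-Lived Assets in Infinite-Horizon Incomplete Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When assets are long-lived, the span of their returns depends on prices, and equilibrium may fail to exist (Hart 1975). Over a finite horizon such failures are exceptional. Over an infinite horizon, Magill and Quinzii (1996) obtain existence for a dense set of asset payoffs, which leaves open the possibility that failure is typical. I prove that equilibrium exists for a residual set of payoffs in the supremum norm, with any number of perpetual real assets and no bounds on short sales. The main hypothesis is that spot prices respond to redistribution. It holds for generic preferences whenever there are at least as many commodities as households. With linearly independent Cobb--Douglas tastes and stationary endowments, equilibrium also exists for Lebesgue-almost every stationary payoff process. The proof replaces Sard's theorem by a nested sequence of compact sets, along which the households' trades are brought into the asset span one node at a time.
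\end{abstract}

\section{Introduction}

\textsc{Long-lived assets} make the set of insurable risks endogenous. The return on such an asset includes its resale price, so the rank of the matrix of returns can drop when prices change, and demand is then discontinuous. Radner (1972) obtained existence of equilibrium by bounding short sales, and Hart (1975) showed that equilibrium can fail to exist without such bounds.

Over a finite horizon, the problem is well understood. It does not arise with one-period nominal or numeraire assets (e.g., Werner 1985; Geanakoplos and Polemarchakis 1986; Cass 2006), or with payoffs that satisfy the geometric condition of Anderson and Raimondo (2007). For general real assets, Duffie and Shafer (1985, 1986) proved that equilibrium exists generically. They first construct a \emph{pseudo-equilibrium}, in which households trade on a subspace that contains the span of the returns. They then use transversality to show that the two spaces generically coincide.

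Over an infinite horizon, existence is known with one-period numeraire assets (e.g., Magill and Quinzii 1994; Levine and Zame 1996). It is also known with long-lived assets when portfolios are restricted by short-sale, collateral or borrowing constraints (e.g., Duffie, Geanakoplos, Mas-Colell and McLennan 1994; Araujo, P\'ascoa and Torres-Mart\'inez 2002; Moreno-Garc\'ia and Torres-Mart\'inez 2010).

For long-lived assets without such restrictions, the closest results are those of Hern\'andez and Santos (1996), who treat a regular class of economies, and Magill and Quinzii (1996). The latter prove that a pseudo-equilibrium always exists and that an equilibrium exists for a \emph{dense} set of economies. A dense set can be meager, however, so this does not show that Hart's example is exceptional. The finite-horizon argument is not available either. There are infinitely many rank conditions, and the equilibrium prices of the future need not depend smoothly on the present. To my knowledge, generic existence has remained open since then.

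The main contribution of this paper is to prove generic existence for economies in which spot prices respond to redistribution (Theorem \ref{theoMain}). For given preferences and endowments, the payoffs without an equilibrium form a meager subset of the space of bounded payoff processes. The event tree, the number of perpetual assets and the degree of incompleteness are arbitrary. The condition on spot prices holds for generic preferences when there are at least as many commodities as households (Proposition \ref{propGeneric}). It excludes one-commodity economies, which I do not settle.\footnote{The density theorem of Magill and Quinzii (1996) also allows non-separable preferences and arbitrary maturities. I consider additively separable preferences, perpetual assets and one-period numeraire assets.}

The second contribution concerns stationary payoffs, which form a finite-dimensional space. With linearly independent Cobb--Douglas tastes, the payoffs in this space that have no equilibrium form a Lebesgue null set (Theorem \ref{theoCD}).

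The last contribution is the method. Suppose that a multiple of a household's net expenditure is added to the dividend of an asset at every node. This preserves a pseudo-equilibrium, and it adds to the return of the asset the transfer of wealth that the household wants to make. The new dividend is a nonlinear function of the allocation, so it is not the payoff of a real asset. I replace it by finitely many linear pieces, all drawn from a prescribed dense open set, and I use Baire's theorem to retain one of them. Repeating this step produces nested compact sets whose intersection consists of equilibria.

Several ingredients are borrowed. The fixed point theorem on subspaces is that of Hirsch, Magill and Mas-Colell (1990) and Husseini, Lasry and Magill (1990). The use of one unconstrained household is due to Cass (2006). Passing to the limit from truncated economies follows Levine (1989) and Magill and Quinzii (1994, 1996), and the density theorem of the latter also rests on changing payoffs within the subspace of a pseudo-equilibrium. Lemmas \ref{lemmaSum} and \ref{lemmaLinear} adapt the countable sum theorem and the theory of light maps from dimension theory (Hurewicz and Wallman 1941; Engelking 1978).

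Section \ref{sec2} describes the economy. Section \ref{sec3} defines equilibria and states the existence theorems, and Section \ref{sec4} presents the construction behind the main one. Section \ref{sec5} concludes. The proofs are collected in the Appendix.

\section{The incomplete markets economy}\label{sec2}

Uncertainty is described by an infinite event tree $\T$ with root $0$. A node $\tau$ has a date $t(\tau)$, a finite non-empty set $\tau^{+}$ of immediate successors and, if $\tau\neq0$, a predecessor $\tau^{-}$. I write $\nu\geq\tau$ if $\nu$ belongs to the subtree that starts at $\tau$. For vectors, $\Vert\cdot\Vert$ is the sum and $\Vert\cdot\Vert_{\infty}$ the supremum of the absolute values of the entries, and $\one=(1,\ldots,1)$. For matrices, $\Vert\cdot\Vert$ is the Euclidean operator norm.

There are $L$ perishable commodities at each node and $I\geq2$ households. A consumption plan is a bounded process $x=(x_{\tau})_{\tau\in\T}$ with $x_{\tau}\in\R^{L}_{++}$. Household $i$ has endowment $e^{i}$ and utility
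\[
U^{i}(x)=\sum_{\tau\in\T}\rho^{i}_{\tau}u^{i}(x_{\tau})\in[-\infty,\infty),
\]
where the weights $\rho^{i}_{\tau}>0$, with $\rho^{i}_{0}=1$, combine discounting and beliefs. The aggregate endowment is $\omega_{\tau}=\sum_{i}e^{i}_{\tau}$.

\begin{assumption}[Bounded endowments and uniform impatience]\label{assBounds}
There are $0<e_{\min}\leq e_{\max}$ and $\kappa>0$ such that $e_{\min}\one\leq e^{i}_{\tau}\leq e_{\max}\one$ and $\sum_{\nu\geq\tau}\rho^{i}_{\nu}\leq\kappa\rho^{i}_{\tau}$, for all $i$ and $\tau$.
\end{assumption}

\begin{assumption}[Smooth preferences]\label{assSmooth}
Each $u^{i}:\R^{L}_{++}\to\R$ is continuously differentiable and strictly concave, with $\nabla u^{i}\gg0$. Moreover, $\Vert\nabla u^{i}(x)\Vert\to\infty$ whenever $x$ converges to a boundary point of $\R^{L}_{+}$.
\end{assumption}

These assumptions allow heterogeneous discount factors and beliefs, and utilities that are unbounded below. Spot prices are normalized to lie in $\Delta=\{p\in\R^{L}_{++}\mid\Vert p\Vert=1\}$.

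There are two kinds of assets, both in zero net supply. First, $J\geq1$ \emph{perpetual assets} are traded at every node. Asset $j$ delivers the bundle $A^{j}_{\tau}\in\R^{L}$ at each $\tau\neq0$. Let $\K=(\T\setminus\{0\})\times\{1,\ldots,J\}$, and write $A_{k}=A^{j}_{\tau}$ for $k=(\tau,j)$. The parameter of the economy is the payoff process
\[
A\in\A=\ell^{\infty}(\K;\R^{L}),
\]
and $\A$ carries the norm $\Vert\cdot\Vert_{\infty}$.

Second, $K_{\tau}\geq0$ \emph{one-period assets} are traded at $\tau$. They pay in a fixed bundle $b\in\R^{L}_{+}\setminus\{0\}$, and their deliveries at $\nu\in\tau^{+}$ are listed in a row vector $B_{\nu}\in\R^{K_{\tau}}$. The matrix with rows $(B_{\nu})_{\nu\in\tau^{+}}$ has linearly independent columns. A riskless bond is the usual example. These assets are never perturbed, and they may be absent.

\begin{definition}\label{defSpot}
A \emph{spot optimum} at $\tau$ is an allocation $z=(x^{1},\ldots,x^{I})\in\R^{LI}_{++}$ with $\sum_{i}x^{i}=\omega_{\tau}$ such that all the gradients $\nabla u^{i}(x^{i})$ are proportional to one price vector $p(z)\in\Delta$. The set of spot optima at $\tau$ is denoted by $\mathcal{Z}_{\tau}$.
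\end{definition}

Since commodities are freely traded at each node, the allocation of every equilibrium is a spot optimum at every node, however incomplete the asset markets are. This leads to the last assumption.

\begin{assumption}[Spot prices respond to redistribution]\label{assLight}
For every $\tau$, each connected subset of $\mathcal{Z}_{\tau}$ on which $p(\cdot)$ is constant has at most one point.
\end{assumption}

Assumption \ref{assLight} says that income cannot be redistributed continuously without moving some relative price. It does not require prices to identify the allocation. It holds, for instance, if tastes are CES with a common elasticity and linearly independent share vectors. In that case each household consumes along a ray determined by $p$, these rays are linearly independent, and $p$ is compatible with at most one spot optimum. The next result shows that the assumption is generic when $L\geq I$.\footnote{The assumption cannot hold when $L<I$. The welfare weights parametrize $\mathcal{Z}_{\tau}$ as a manifold of dimension $I-1$, and a continuous map with totally disconnected fibers does not lower the dimension of a compact metric space (Hurewicz and Wallman 1941, Chapter VI).}

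\begin{proposition}\label{propGeneric}
Under Assumptions \ref{assBounds} and \ref{assSmooth}, suppose that $L\geq I$ and that each $u^{i}$ is twice continuously differentiable with a negative definite Hessian. Let $\Lambda=\{1,\ldots,2L\}^{L}$. Then, for Lebesgue-almost every $c=(c^{i}_{\lambda})\in\R^{I\times\Lambda}_{++}$, the utilities
\[
u^{i}_{c}(x)=u^{i}(x)-\sum_{\lambda\in\Lambda}c^{i}_{\lambda}\exp(-\lambda\cdot x)
\]
satisfy Assumptions \ref{assSmooth} and \ref{assLight}.
\end{proposition}

The perturbation in Proposition \ref{propGeneric} is the same at all nodes, and it can be made arbitrarily small together with its derivatives.

\section{Equilibria and the existence theorems}\label{sec3}

Let $q_{\tau}\in\R^{J}$ and $\hat q_{\tau}\in\R^{K_{\tau}}$ be the prices of the two kinds of assets, and let $\theta_{\tau}$ and $\varphi_{\tau}$ be the corresponding portfolios. A plan $(x,\theta,\varphi)$ is \emph{affordable} for household $i$ if
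\begin{equation}\label{eqBudget}
p_{\tau}\cdot(x_{\tau}-e^{i}_{\tau})+q_{\tau}\cdot\theta_{\tau}+\hat q_{\tau}\cdot\varphi_{\tau}\leq\sum_{j}(q^{j}_{\tau}+p_{\tau}\cdot A^{j}_{\tau})\theta^{j}_{\tau^{-}}+(p_{\tau}\cdot b)B_{\tau}\cdot\varphi_{\tau^{-}}
\end{equation}
at every node, with right-hand side zero at the root, and
\begin{equation}\label{eqDebt}
\sup_{\tau}\vert q_{\tau}\cdot\theta_{\tau}+\hat q_{\tau}\cdot\varphi_{\tau}\vert<\infty.
\end{equation}
Condition (\ref{eqDebt}) is the implicit debt constraint of Magill and Quinzii (1994). It rules out Ponzi schemes and imposes no bound on any position.

\begin{definition}\label{defEq}
An \emph{equilibrium} for $A\in\A$ consists of prices $(p,q,\hat q)$, with $q$ bounded, and plans $(x^{i},\theta^{i},\varphi^{i})$ that maximize $U^{i}$ among affordable plans and satisfy $\sum_{i}x^{i}=\omega$, $\sum_{i}\theta^{i}=0$ and $\sum_{i}\varphi^{i}=0$. The set of payoffs that have an equilibrium is denoted by $\A^{*}$.
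\end{definition}

Bounded prices exclude the bubbles through which assets in zero net supply can enlarge the span (Magill and Quinzii 1996). In the equilibria constructed below, all households value each asset at the present value of its dividends. The following version of the example of Hart (1975) shows that Assumptions \ref{assBounds}--\ref{assLight} do not imply $\A^{*}=\A$.

\begin{example}
Let $I=L=J=2$ and $K_{\tau}=0$. The root has two successors $s=1,2$, and every other node has one. Let $\rho^{i}_{\tau}=\beta^{t(\tau)}$, with $0<\beta<1$, and let
\[
u^{1}(x)=\tfrac23\log x_{1}+\tfrac13\log x_{2},\qquad u^{2}(x)=\tfrac13\log x_{1}+\tfrac23\log x_{2}.
\]
The aggregate endowment is always $\one$. Household 1 owns $\one/2$ at the root and $\eta_{s}\one$ along branch $s$, where $0<\eta_{1}<\eta_{2}<1$. Asset $j$ always delivers one unit of commodity $j$.

Suppose that there is an equilibrium. Asset prices are positive, since otherwise buying and holding would be an arbitrage. The Euler equations then imply that the expenditure of household 1 is a constant $m_{s}$ along branch $s$, with spot prices $p_{s}=(1+m_{s},2-m_{s})/3$ and discount factor $\beta$. By boundedness, the assets are worth $p_{s}/(1-\beta)$ at node $s$, dividends included, and the portfolio that household 1 brings to $s$ is worth $(m_{s}-\eta_{s})/(1-\beta)$.

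If $m_{1}\neq m_{2}$, the returns at the root have rank two, and the Euler equations force $m_{1}=m_{2}$. If $m_{1}=m_{2}$, every portfolio has the same value in both states, so $\eta_{1}=\eta_{2}$. Both cases are impossible.
\end{example}

It is convenient to treat the values of the dividends as unknowns. For a spot optimum $z=(x^{1},\ldots,x^{I})$ at $\tau$, define the net expenditure and the state price of household $i$ by
\[
n^{i}_{\tau}(z)=p(z)\cdot(x^{i}-e^{i}_{\tau}),\qquad\pi^{i}_{\tau}(z)=\rho^{i}_{\tau}\Vert\nabla u^{i}(x^{i})\Vert,
\]
and let $n_{\tau}=(n^{1}_{\tau},\ldots,n^{I}_{\tau})$ be a row vector. Let $M=Ie_{\max}$, so that $\vert n^{i}_{\tau}\vert\leq M$, and let
\begin{gather*}
\bar u=\max_{i}\{u^{i}(M\one)-u^{i}(e_{\min}\one/2)\},\qquad c_{0}=\min_{i}\frac{u^{i}((M+1)\one)-u^{i}(M\one)}{M+1},\\
C=\max\Big\{\frac{I\kappa\bar u}{c_{0}},\frac{2I\kappa\bar u}{c_{0}e_{\min}},\frac{2\kappa\bar u}{e_{\min}}\Big\}.
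\end{gather*}
Fix also a bound $D>0$ on the values of the dividends.

\begin{definition}\label{defFree}
A \emph{free pseudo-equilibrium} is a process $\xi=(z_{\tau},w_{\tau},V_{\tau},y_{\tau})_{\tau\in\T}$ of spot optima $z_{\tau}\in\mathcal{Z}_{\tau}$ and row vectors $w_{\tau}\in\R^{I}$ and $V_{\tau},y_{\tau}\in\R^{J}$, with $w_{0}=0$ and $y_{0}=0$, that satisfies the following conditions for every node $\tau$ and household $h$. Here $p_{\tau}$, $n_{\tau}$ and $\pi^{h}_{\tau}$ are evaluated at $z_{\tau}$.
\begin{enumerate}
\item[(i)] $\sum_{i}w^{i}_{\tau}=0$, and
\[
\pi^{h}_{\tau}(w_{\tau}-n_{\tau})=\sum_{\nu\in\tau^{+}}\pi^{h}_{\nu}w_{\nu},\qquad\pi^{h}_{\tau}(V_{\tau}-y_{\tau})=\sum_{\nu\in\tau^{+}}\pi^{h}_{\nu}V_{\nu}.
\]
\item[(ii)] The vector $\sum_{\nu\in\tau^{+}}(\pi^{h}_{\nu}/\pi^{h}_{\tau})(p_{\nu}\cdot b)B_{\nu}$ does not depend on $h$.
\item[(iii)] The matrix $[\mathbf{B}_{\tau}\mid\mathbf{V}_{\tau}\mid\mathbf{w}_{\tau}]$ has rank at most $K_{\tau}+J$, where the three blocks have rows $(p_{\nu}\cdot b)B_{\nu}$, $V_{\nu}$ and $w_{\nu}$, for $\nu\in\tau^{+}$.
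\item[(iv)] $\pi^{h}_{0}\leq C$, $\sum_{\nu\geq\tau}\pi^{h}_{\nu}\leq C\pi^{h}_{\tau}$, $\Vert w_{\tau}\Vert_{\infty}\leq C$, $\Vert y_{\tau}\Vert_{\infty}\leq D$ and $\Vert V_{\tau}\Vert_{\infty}\leq CD$.
\end{enumerate}
The set of free pseudo-equilibria, with the product topology, is denoted by $X_{D}$.
\end{definition}

In Definition \ref{defFree}, $w^{i}_{\tau}$ is the financial wealth of household $i$, $y^{j}_{\tau}$ is the value of the dividend of asset $j$, and $V^{j}_{\tau}$ is the value of that asset including its dividend. Two things separate $\xi$ from an equilibrium. The dividends $y$ are not tied to any payoff process, and the columns of $\mathbf{w}_{\tau}$ need not lie in the span of the returns.

Condition (iv) implies that $z_{\tau}$ lies in
\[
Z_{\tau}=\{z\in\mathcal{Z}_{\tau}\mid\pi^{h}_{\tau}(z)\leq C^{2}\text{ for all }h\},
\]
which is compact by Assumption \ref{assSmooth}. For $k=(\tau,j)\in\K$, let $E_{k}=Z_{\tau}\times[-D,D]$ and $\xi_{k}=(z_{\tau},y^{j}_{\tau})\in E_{k}$.

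\begin{definition}\label{defRule}
A \emph{dividend rule} is a family $g=(g_{k})_{k\in\K}$ of continuous functions $g_{k}:E_{k}\to\R$. A free pseudo-equilibrium $\xi$ \emph{solves} $g$ if $g_{k}(\xi_{k})=0$ for all $k\in\K$.
\end{definition}

A dividend rule relates each dividend to the current allocation, possibly in an implicit and nonlinear way. Real assets correspond to the rule $g_{k}(z,y)=y-p(z)\cdot A_{k}$.

\begin{lemma}\label{lemmaExist}
Under Assumptions \ref{assBounds} and \ref{assSmooth}, $X_{D}$ is compact and metrizable. Every dividend rule such that $g_{k}(z,-D)<0<g_{k}(z,D)$, for all $k$ and $z$, has a solution in $X_{D}$.
\end{lemma}

Lemma \ref{lemmaExist} extends the existence of pseudo-equilibria from real assets to dividend rules. The extension is useful because of a symmetry of Definition \ref{defFree}. For a matrix $a\in\R^{I\times J}$, conditions (i)--(iii) are preserved when $y_{\tau}$ is replaced by $y_{\tau}+n_{\tau}a$ and $V_{\tau}$ by $V_{\tau}+w_{\tau}a$. The next definition records when the new returns span the households' transfers.

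\begin{definition}\label{defSpan}
For $a\in\R^{I\times J}$ and $R\in\mathbb{N}$, let $S_{\tau}(a,R)$ be the set of $\xi\in X_{D}$ such that
\[
\mathbf{w}_{\tau}=\mathbf{B}_{\tau}\Phi+(\mathbf{V}_{\tau}+\mathbf{w}_{\tau}a)\Theta
\]
for some matrices $\Phi$ and $\Theta$ with $\Vert\Theta\Vert\leq R$. I say that $\xi$ is \emph{$a$-spanned at $\tau$} if $\xi\in S_{\tau}(a,R)$ for some $R$.
\end{definition}

\begin{lemma}\label{lemmaSpan}
Under Assumptions \ref{assBounds} and \ref{assSmooth}, the following hold at every node $\tau$.
\begin{enumerate}
\item[(a)] For each $\xi\in X_{D}$, the matrices $a$ for which $\xi$ is not $a$-spanned at $\tau$ lie in the zero set of a nonzero polynomial.
\item[(b)] If $\xi\in S_{\tau}(a,R)$ and $\Vert a'-a\Vert<1/R$, then $\xi$ is $a'$-spanned at $\tau$.
\item[(c)] The set $\{(\xi,a)\mid\xi\in S_{\tau}(a,R)\}$ is closed.
\end{enumerate}
\end{lemma}

According to Lemma \ref{lemmaSpan}, almost every choice of $a$ repairs the span at a given node, and the repair survives small changes of $a$. It remains to make the modified dividends equal to those of real assets. For $A\in\A$ and $a\in\R^{I\times J}$ with columns $a^{j}$, define the dividend rule $f^{A,a}$ by
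\begin{equation}\label{eqAffine}
f^{A,a}_{k}(z,y)=y+n_{\tau}(z)a^{j}-p(z)\cdot A_{k},\qquad k=(\tau,j).
\end{equation}
These rules satisfy
\begin{equation}\label{eqLip}
\vert f^{A,a}_{k}-f^{A',a'}_{k}\vert\leq\Vert A_{k}-A'_{k}\Vert_{\infty}+IM\Vert a-a'\Vert.
\end{equation}
Let $\A_{D}$ be the set of $A\in\A$ for which there are $\xi\in X_{D}$ and $a$, with $\Vert a\Vert\leq1$, such that $\xi$ solves $f^{A,a}$ and is $a$-spanned at every node.

\begin{lemma}\label{lemmaImplement}
Under Assumptions \ref{assBounds} and \ref{assSmooth}, $\A_{D}\subseteq\A^{*}$. The set $\A_{D}$ has the Baire property in $\A$, and its intersection with any finite-dimensional subspace of $\A$ is Lebesgue measurable.
\end{lemma}

If net expenditures are linear in spot prices, then $f^{A,a}$ is itself the rule of a real asset structure, and these lemmas are already enough. This gives the first existence theorem. Suppose that each node is labeled by a shock from a finite set, and call a process \emph{stationary} if it depends only on the current shock.

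\begin{theorem}\label{theoCD}
Under Assumptions \ref{assBounds} and \ref{assSmooth}, suppose that endowments are stationary and that each $u^{i}$ is an increasing transformation of $\sum_{\ell}\alpha^{i}_{\ell}\log x_{\ell}$, where $\alpha^{1},\ldots,\alpha^{I}\in\Delta$ are linearly independent. Then Lebesgue-almost every stationary payoff process has an equilibrium.
\end{theorem}

Theorem \ref{theoCD} leaves risk aversion, patience and beliefs free, and it does not assert that the equilibrium is stationary. For other tastes, net expenditures need not be linear in prices. The main result covers this case.

\begin{theorem}\label{theoMain}
Under Assumptions \ref{assBounds}--\ref{assLight}, the set $\A^{*}$ of payoffs that have an equilibrium contains a dense $G_{\delta}$ subset of $\A$.
\end{theorem}

Theorem \ref{theoMain} states that nonexistence is confined to a meager set of payoffs, for the given preferences and endowments. The same is then true within any open subset of $\A$, such as the set of payoffs that are positive and bounded away from zero. By Proposition \ref{propGeneric}, the conclusion holds for generic smooth preferences whenever $L\geq I$.

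\section{The refinement procedure}\label{sec4}

This section constructs an element of $\A_{D}$ inside any given ball and any given sequence of dense open sets. By Lemma \ref{lemmaImplement}, that is enough for Theorem \ref{theoMain}. The construction repeatedly discards parts of $X_{D}$, so it needs a certificate that what remains still contains solutions. Let $C(E_{k})$ be the space of continuous functions on $E_{k}$, with the supremum norm.

\begin{definition}\label{defBox}
A \emph{box} is a set of dividend rules $\G=\prod_{k\in\K}\G_{k}$ in which each $\G_{k}$ is a closed ball of positive radius in $C(E_{k})$. A set $Y\subseteq X_{D}$ \emph{supports} $\G$ if every rule in $\G$ has a solution in $Y$.
\end{definition}

\begin{lemma}\label{lemmaSum}
If a countable union of compact sets $Y_{m}\subseteq X_{D}$ supports a box $\G$, then some $Y_{m}$ supports a box $\G'\subseteq\G$ with $\G'_{k}=\G_{k}$ for all but finitely many $k$.
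\end{lemma}

Lemma \ref{lemmaSum} allows one to split a set into countably many closed cases and keep only one. The box may shrink around a nonlinear rule in the process, but only in finitely many coordinates. The next lemma returns these coordinates to real assets. It is the only place where Assumption \ref{assLight} is used.

\begin{lemma}\label{lemmaLinear}
Under Assumptions \ref{assBounds}--\ref{assLight}, fix $k=(\tau,j)$, $a\in\R^{I\times J}$, $v\in\R^{L}$, $r>0$, $g\in C(E_{k})$ and $\varepsilon>0$. Write $d(z,y)=y+n_{\tau}(z)a^{j}$. There are non-empty open sets $O_{1},\ldots,O_{N}\subseteq\{v'\mid\Vert v'-v\Vert_{\infty}<r\}$ with the following property. For every choice of $v_{l}\in O_{l}$, $1\leq l\leq N$, there is $g'\in C(E_{k})$ such that $\vert g'-g\vert\leq\varepsilon$ and
\[
g'(z,y)=0\ \text{ and }\ \vert d(z,y)-p(z)\cdot v\vert<r/2\quad\Longrightarrow\quad d(z,y)=p(z)\cdot v_{l}\ \text{ for some }l.
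\]
\end{lemma}

In words, any rule can be slightly changed so that, wherever it is satisfied near the payoff $v$, the modified dividend is the value of one of finitely many bundles. Each of these bundles may be chosen freely in an open set. This freedom is what allows the construction to avoid a meager set.

\begin{definition}\label{defStage}
A \emph{stage} is a list $(A,a,r,Y)$, with $A\in\A$, $a\in\R^{I\times J}$, $r>0$ and $Y\subseteq X_{D}$ compact, such that:
\begin{enumerate}
\item[(i)] $\vert f^{A,a}_{k}(\xi_{k})\vert\leq r/4$, for all $\xi\in Y$ and $k\in\K$;
\item[(ii)] for some $\varepsilon>0$, $Y$ supports a box whose factor $\G_{k}$ contains the closed ball of radius $\varepsilon$ around $f^{A,a}_{k}$, for all but finitely many $k$.
\end{enumerate}
\end{definition}

Condition (i) says that $Y$ consists of approximate solutions for the payoffs $A$. Condition (ii) says that $Y$ still contains solutions when the tail of the payoff process is replaced by any nearby tail. Let $\mathbb{B}(A,r)$ and $\overline{\mathbb{B}}(A,r)$ denote the open and closed balls of $\A$.

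\begin{proposition}\label{propRefine}
Under Assumptions \ref{assBounds}--\ref{assLight}, let $(A,a,r,Y)$ be a stage, $\tau$ a node, $\mathcal{O}\subseteq\A$ a dense open set and $\delta>0$. Then there are a stage $(A',a',r',Y')$ and $R\in\mathbb{N}$ such that
\[
\Vert a'-a\Vert\leq\delta,\qquad r'\leq r/2,\qquad Y'\subseteq Y\cap S_{\tau}(a',R),\qquad\overline{\mathbb{B}}(A',r')\subseteq\mathcal{O}\cap\mathbb{B}(A,r).
\]
\end{proposition}

Proposition \ref{propRefine} secures the span at one more node and enters one more dense open set. The integer $R$ provides a margin that protects this node from all later steps, so the procedure can be iterated.

\begin{theorem}[Refinement procedure]\label{theoRefine}
Under Assumptions \ref{assBounds}--\ref{assLight}, let $\mathcal{U}\subseteq\mathbb{B}(0,D)$ be non-empty and open, and let $\mathcal{O}_{1},\mathcal{O}_{2},\ldots$ be dense open subsets of $\A$. There is a sequence of stages $(A^{m},a_{m},r_{m},Y_{m})$ such that the sets $Y_{m}$ are nested, $(A^{m},a_{m})$ converges to some $(A,a)$ with $\Vert a\Vert\leq1$, and every element of the non-empty set $\bigcap_{m}Y_{m}$ solves $f^{A,a}$ and is $a$-spanned at every node. Moreover,
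\[
A\in\A_{D}\cap\mathcal{U}\cap\bigcap_{m\geq1}\mathcal{O}_{m}.
\]
\end{theorem}

The procedure never claims that equilibria are locally unique or that they vary continuously with the payoffs. It only keeps track of a compact set that supports a box, and this is why no differentiability of the equilibrium set is needed.

\section{Concluding remarks}\label{sec5}

This paper shows that Hart's nonexistence phenomenon is exceptional in infinite-horizon economies with perpetual real assets, provided that spot prices respond to redistribution. The condition has an economic role in the proof. When relative prices move with the distribution of income, real assets can locally imitate the trades that households would like to make, and the missing directions can be added to the span.

Three questions are not settled here. The first is generic existence when $L<I$, and in particular with one commodity, since Assumption \ref{assLight} then fails. The second concerns assets with a finite maturity longer than one period, whose dividends cannot carry an infinite stream of net expenditures. The third is whether the exceptional set in Theorem \ref{theoMain} is also small in a measure-theoretic sense, which I have proved only in the setting of Theorem \ref{theoCD}.

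\appendix
\section*{Appendix}

The proofs follow the order of the statements, except that Theorem \ref{theoMain} is proved last.

\begin{proof}[Proof of Proposition \ref{propGeneric}]
The added term is concave and has a positive gradient, so Assumption \ref{assSmooth} is preserved. The Hessian of $u^{h}_{c}$ is negative definite. Hence $\nabla u^{h}_{c}$ has a continuously differentiable inverse $\chi^{h}$, defined on an open set.

Suppose that Assumption \ref{assLight} fails at $\tau$, on a connected set with constant price $p$. On this set, $\nabla u^{h}_{c}(x^{h})=\gamma^{h}p$, where the $\gamma^{h}>0$ are continuous and determine the allocation. Some $\gamma^{i}$ is therefore not constant, and it takes $L$ distinct rational values $r_{1},\ldots,r_{L}$. Thus there are numbers $\gamma^{h}_{l}$, for $h\neq i$ and $1\leq l\leq L$, such that the bundles $x_{l}=\omega_{\tau}-\sum_{h\neq i}\chi^{h}(\gamma^{h}_{l}p)$ are strictly positive and pairwise distinct, and
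\begin{equation}\label{eqJets}
\nabla u^{i}_{c}(x_{l})=r_{l}p,\qquad1\leq l\leq L.
\end{equation}

There are countably many choices of $(\tau,i,r_{1},\ldots,r_{L})$, so fix one. The set of $c$ for which such $L$ spot optima exist is the projection of a locally compact set, and hence is $\sigma$-compact. By Fubini's theorem, it suffices to show that the corresponding set of $c^{i}$ is null for each fixed $(c^{h})_{h\neq i}$.

System (\ref{eqJets}) consists of $L^{2}$ continuously differentiable equations in $c^{i}$ and in the $L-1+L(I-1)$ variables $(p,(\gamma^{h}_{l}))$. Consider it on the open set where the $x_{l}$ are defined, strictly positive and pairwise distinct. Its derivative with respect to $c^{i}$ is onto. Indeed, with $v_{\ell}=\exp(-x_{\ell})$, the span of the functions $\exp(-\lambda\cdot x)$ contains $v_{1}\cdots v_{L}\,Q(v)$ for every polynomial $Q$ of degree at most $2L-1$, and such polynomials take arbitrary values and gradients at $L$ distinct points.

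The solutions therefore form a $C^{1}$ manifold, if there are any, of dimension
\[
\vert\Lambda\vert+L-1+L(I-1)-L^{2}=\vert\Lambda\vert-1-L(L-I)<\vert\Lambda\vert.
\]
Its projection on the space of $c^{i}$ is null.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmaExist}]
The set $X_{D}$ lies in a countable product of compact metric spaces. All the conditions of Definition \ref{defFree} are closed, since the bound on the series in (iv) is a bound on each of its finite partial sums. Hence $X_{D}$ is compact and metrizable. The existence part has five steps.

\emph{Step 1: a fixed point theorem.} Let $Q\subset\R^{N'}$ be non-empty, compact and convex. Let $G=\prod_{\tau}G_{\tau}$ be a finite product, where $G_{\tau}$ is the Grassmannian of $d_{\tau}$-dimensional subspaces of $\R^{s_{\tau}}$. Let $F:Q\times G\to Q$ and $\psi_{\tau}:Q\times G\to\R^{s_{\tau}\times d_{\tau}}$ be continuous. Then there is $(v,\mathcal{L})\in Q\times G$ such that $F(v,\mathcal{L})=v$ and the columns of $\psi_{\tau}(v,\mathcal{L})$ lie in $\mathcal{L}_{\tau}$, for every $\tau$.

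This is the theorem of Hirsch, Magill and Mas-Colell (1990) and Husseini, Lasry and Magill (1990), in the form with several subspaces (see Bich and Cornet 2004). I recall its proof. Take a closed ball that contains $Q$ in its interior, and extend $F$ and $\psi$ to it through the projection on $Q$. Over the product of this ball and $G$, consider the vector bundle with fiber $\R^{N'}\oplus\bigoplus_{\tau}(\mathcal{L}_{\tau}^{\perp})^{d_{\tau}}$. Its rank equals the dimension of the base. We seek a zero of the section formed by $v-F(v,\mathcal{L})$ and the projections of the $\psi_{\tau}$ on $\mathcal{L}_{\tau}^{\perp}$. Deform $F$ linearly to a constant in $Q$, and each $\psi_{\tau}$ to a constant matrix of rank $d_{\tau}$. No zero appears on the boundary, and the final section has exactly one zero, which is transversal. The invariance of the mod 2 intersection number gives the claim.

\emph{Step 2: demand in a truncated economy.} Fix $T\geq1$. In Steps 2--4, all nodes have date at most $T$. Let $N$ be $L$ times the number of these nodes, and let $U^{i}_{T}$ be the truncated utility on $\R^{N}_{++}$. For $0<\epsilon<1/N$, let $\Delta_{\epsilon}=\{P\in\R^{N}\mid\Vert P\Vert=1,\ P\geq\epsilon\one\}$.

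If $t(\tau)<T$ and $K_{\tau}+J<\vert\tau^{+}\vert$, let $\mathcal{L}_{\tau}$ range over the subspaces of $\R^{\tau^{+}}$ of dimension $K_{\tau}+J$. At the other nodes with $t(\tau)<T$, set $\mathcal{L}_{\tau}=\R^{\tau^{+}}$. For a net trade $\zeta\in\R^{N}$, put $W_{\tau}(\zeta)=\sum_{\nu\geq\tau}P_{\nu}\cdot\zeta_{\nu}$, and define
\begin{align*}
\mathcal{M}^{1}&=\{\zeta\mid W_{0}(\zeta)=0\},\\
\mathcal{M}^{i}&=\{\zeta\in\mathcal{M}^{1}\mid(W_{\nu}(\zeta))_{\nu\in\tau^{+}}\in\mathcal{L}_{\tau}\text{ whenever }t(\tau)<T\},\qquad i\geq2.
\end{align*}
The linear map $\zeta\mapsto(W_{\tau}(\zeta))_{\tau}$ is onto. These subspaces therefore have constant dimension and vary continuously with $(P,\mathcal{L})$.

If $0\ll x\leq M'\one$ and $\nabla U^{i}_{T}(x)\cdot(x-e^{i})\geq0$, then concavity gives
\begin{equation}\label{eqGradBound}
\frac{e_{\min}}{2}\Vert\nabla U^{i}_{T}(x)\Vert\leq\nabla U^{i}_{T}(x)\cdot(x-e^{i}/2)\leq U^{i}_{T}(M'\one)-U^{i}_{T}(e_{\min}\one/2).
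\end{equation}
By Assumption \ref{assSmooth}, such an $x$ lies in a compact subset of $\R^{N}_{++}$ that depends only on $M'$ and $T$.

Every positive $x\in e^{i}+\mathcal{M}^{i}$ satisfies $x\leq(e_{\max}/\epsilon)\one$. For $0<\delta<1$, maximize $U^{i}_{T}$ over $\{x\in e^{i}+\mathcal{M}^{i}\mid x\geq\delta e^{i}\}$. Since $e^{i}$ is feasible, (\ref{eqGradBound}) applies to the maximizer, so the last constraint is slack for small $\delta$. Hence there is $x^{i}(P,\mathcal{L})\gg0$ in $e^{i}+\mathcal{M}^{i}$ at which $\nabla U^{i}_{T}$ is orthogonal to $\mathcal{M}^{i}$. It is unique by strict concavity. It is continuous in $(P,\mathcal{L})$, because it stays in a fixed compact subset of $\R^{N}_{++}$ and its defining conditions pass to the limit.

\emph{Step 3: market clearing.} Extend each $g_{k}$ continuously to $\R^{LI}\times\R$ by Tietze's theorem. Let $\zeta=\sum_{i}(x^{i}-e^{i})$ and $z_{\tau}=(x^{1}_{\tau},\ldots,x^{I}_{\tau})$. Apply Step 1 with $v=(P,y)$, where $P\in\Delta_{\epsilon}$ and $y^{j}_{\tau}\in[-D,D]$ for $\tau\neq0$, and set $y_{0}=0$. The map $F$ sends $P$ to the projection of $P+\zeta$ on $\Delta_{\epsilon}$. It sends $y^{j}_{\tau}$ to the projection of $y^{j}_{\tau}-g_{(\tau,j)}(z_{\tau},y^{j}_{\tau})$ on $[-D,D]$. The matrix $\psi_{\tau}$ has rows
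\[
\Big((P_{\nu}\cdot b)B_{\nu},\ \sum_{\mu\geq\nu}\Vert P_{\mu}\Vert y_{\mu}\Big),\qquad\nu\in\tau^{+}.
\]

At the resulting point, $P\cdot\zeta=0$ and $\zeta\cdot(P'-P)\leq0$ for all $P'\in\Delta_{\epsilon}$. Taking $P'=\one/N$ gives $\one\cdot\zeta\leq0$, so $x^{1}\leq NM\one$. By (\ref{eqGradBound}), $x^{1}$ lies in a compact subset of $\R^{N}_{++}$ that does not depend on $\epsilon$. Since $P$ is proportional to $\nabla U^{1}_{T}(x^{1})$, we have $P\geq\epsilon_{0}\one$ for some $\epsilon_{0}>0$ that does not depend on $\epsilon$. Choose $\epsilon<\epsilon_{0}$. Then $P$ is in the relative interior of $\Delta_{\epsilon}$, so $\zeta$ is a multiple of $\one$, and $P\cdot\zeta=0$ yields $\zeta=0$. In particular, $x^{1}-e^{1}\in\mathcal{M}^{2}$.

\emph{Step 4: Euler equations and bounds.} Each $\mathcal{M}^{h}$ contains all net trades that have zero value at every node. Hence $\rho^{h}_{\tau}\nabla u^{h}(x^{h}_{\tau})=\gamma^{h}_{\tau}P_{\tau}$ for some $\gamma^{h}_{\tau}>0$. It follows that $z_{\tau}\in\mathcal{Z}_{\tau}$, with $p_{\tau}=P_{\tau}/\Vert P_{\tau}\Vert$ and $\pi^{h}_{\tau}=\gamma^{h}_{\tau}\Vert P_{\tau}\Vert$.

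For $\lambda\in\mathcal{L}_{\tau}$, there is a net trade in $\mathcal{M}^{h}$ with $W_{\nu}=\lambda_{\nu}$ on $\tau^{+}$ and $W_{\nu}=0$ elsewhere. Orthogonality to this trade gives
\begin{equation}\label{eqOrth}
\sum_{\nu\in\tau^{+}}\gamma^{h}_{\nu}\lambda_{\nu}=\gamma^{h}_{\tau}\sum_{\nu\in\tau^{+}}\lambda_{\nu}.
\end{equation}
Define
\[
w^{i}_{\tau}=\frac{W_{\tau}(x^{i}-e^{i})}{\Vert P_{\tau}\Vert},\qquad V_{\tau}=\frac{1}{\Vert P_{\tau}\Vert}\sum_{\nu\geq\tau}\Vert P_{\nu}\Vert y_{\nu}.
\]
Then $w_{0}=0$ and $\sum_{i}w^{i}_{\tau}=0$. After row $\nu$ is multiplied by $\Vert P_{\nu}\Vert$, every column of $[\mathbf{B}_{\tau}\mid\mathbf{V}_{\tau}\mid\mathbf{w}_{\tau}]$ lies in $\mathcal{L}_{\tau}$. This gives condition (iii) of Definition \ref{defFree} for $t(\tau)<T$. Applying (\ref{eqOrth}) to these columns gives (i) and (ii) at the same nodes. At date $T$ we have $w_{\tau}=n_{\tau}$ and $V_{\tau}=y_{\tau}$, so iteration yields
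\begin{equation}\label{eqPV}
\pi^{i}_{\tau}w^{i}_{\tau}=\sum_{\nu\geq\tau}\pi^{i}_{\nu}n^{i}_{\nu},\qquad\pi^{i}_{\tau}V_{\tau}=\sum_{\nu\geq\tau}\pi^{i}_{\nu}y_{\nu}.
\end{equation}

Since $x^{i}_{\nu}\leq M\one$, concavity gives $\pi^{i}_{\nu}\geq c_{0}\rho^{i}_{\nu}$ and
\[
\rho^{i}_{\nu}\bar u\geq\rho^{i}_{\nu}\big(u^{i}(x^{i}_{\nu})-u^{i}(e^{i}_{\nu}/2)\big)\geq\pi^{i}_{\nu}p_{\nu}\cdot(x^{i}_{\nu}-e^{i}_{\nu}/2)\geq\pi^{i}_{\nu}(n^{i}_{\nu}+e_{\min}/2).
\]
Summing over $\nu\geq\tau$, and using (\ref{eqPV}) and Assumption \ref{assBounds}, we obtain
\begin{equation}\label{eqKey}
\pi^{i}_{\tau}w^{i}_{\tau}+\frac{e_{\min}}{2}\sum_{\nu\geq\tau}\pi^{i}_{\nu}\leq\kappa\bar u\rho^{i}_{\tau}\leq\frac{\kappa\bar u}{c_{0}}\pi^{i}_{\tau}.
\end{equation}
Thus $w^{i}_{\tau}\leq\kappa\bar u/c_{0}$ for all $i$. As the $w^{i}_{\tau}$ sum to zero, $w^{i}_{\tau}\geq-(I-1)\kappa\bar u/c_{0}$. Returning to (\ref{eqKey}), we find $\sum_{\nu\geq\tau}\pi^{i}_{\nu}\leq C\pi^{i}_{\tau}$. At the root, the first inequality in (\ref{eqKey}) gives $\pi^{i}_{0}\leq C$. Finally, (\ref{eqPV}) gives $\Vert V_{\tau}\Vert_{\infty}\leq CD$.

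So (iv) holds in the truncated tree, and $z_{\tau}\in Z_{\tau}$. The sign conditions on $g_{k}$ therefore apply. They exclude $y^{j}_{\tau}=\pm D$ at a fixed point, and hence $g_{k}(z_{\tau},y^{j}_{\tau})=0$.

\emph{Step 5: the limit.} The variables at each node lie in a compact set that does not depend on $T$. By a diagonal argument, they converge at every node along a sequence $T\to\infty$. Each condition in Definition \ref{defFree}, with the series replaced by a finite partial sum, is closed and holds for large $T$. The same is true of each equation $g_{k}=0$. The limit is a solution of $g$ in $X_{D}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmaSpan}]
The matrix $\mathbf{B}_{\tau}$ has rank $K_{\tau}$, since $p_{\nu}\cdot b>0$. Let $\bar V$ and $\bar w$ be the orthogonal projections of $\mathbf{V}_{\tau}$ and $\mathbf{w}_{\tau}$ on the complement of its column space. Then $\xi$ is $a$-spanned at $\tau$ if, and only if, the columns of $\bar w$ lie in the column space of $\bar V+\bar wa$.

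(a) By condition (iii), $s=\operatorname{rank}[\bar V\mid\bar w]\leq J$. It suffices that $\bar V+\bar wa$ have rank $s$, and there is nothing to prove if $s=0$. Take a maximal independent set of columns of $\bar V$, and complete it with columns of $\bar w$ to a basis of the column space of $[\bar V\mid\bar w]$. Since $s\leq J$, the added columns of $\bar w$ can be assigned to distinct remaining columns of $\bar V$. Adding each of them to its assigned column produces a matrix $\bar V+\bar wa_{0}$ of rank $s$. Some minor of order $s$ of $\bar V+\bar wa$ is thus a nonzero polynomial in $a$.

(b) If $\bar w=(\bar V+\bar wa)\Theta$ with $\Vert\Theta\Vert\leq R$, then
\[
\bar V+\bar wa'=(\bar V+\bar wa)\big(\mathrm{Id}+\Theta(a'-a)\big).
\]
The last factor is invertible, so the column space is unchanged.

(c) The matrices $\bar V$ and $\bar w$ are continuous in $\xi$, because $\mathbf{B}_{\tau}$ has constant rank. The claim follows because $\Theta$ ranges over a compact set.
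\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmaImplement}]
Let $A\in\A_{D}$, with $\xi$ and $a$ as in the definition of that set. Take consumption and spot prices from $z_{\tau}$. Let $\hat q_{\tau}$ be the vector in condition (ii) of Definition \ref{defFree}, and let
\[
q_{\tau}=V_{\tau}-y_{\tau}+(w_{\tau}-n_{\tau})a.
\]
Then $q$ is bounded. Since $\xi$ solves $f^{A,a}$, the vector of returns $(q^{j}_{\nu}+p_{\nu}\cdot A^{j}_{\nu})_{j}$ equals $V_{\nu}+w_{\nu}a$ at each $\nu\neq0$. By (i) and (ii), the price of every asset at $\tau$ equals the value of its returns on $\tau^{+}$ under the weights $\pi^{h}_{\nu}/\pi^{h}_{\tau}$, for every household $h$.

Because $\xi$ is $a$-spanned, each household $i<I$ has a portfolio at $\tau$ that pays $w^{i}_{\nu}$ at every $\nu\in\tau^{+}$. Give household $I$ the negative of the sum of these portfolios, which pays $w^{I}_{\nu}$. All markets clear. By (i), the portfolio of household $i$ costs $w^{i}_{\tau}-n^{i}_{\tau}$. Hence (\ref{eqBudget}) holds with equality, and (\ref{eqDebt}) holds.

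Let $(x,\theta,\varphi)$ be any affordable plan for household $i$. Multiply (\ref{eqBudget}) by $\pi^{i}_{\tau}$ and sum up to date $T$, to obtain
\[
\sum_{t(\tau)\leq T}\pi^{i}_{\tau}p_{\tau}\cdot(x_{\tau}-e^{i}_{\tau})\leq-\sum_{t(\tau)=T}\pi^{i}_{\tau}(q_{\tau}\cdot\theta_{\tau}+\hat q_{\tau}\cdot\varphi_{\tau}).
\]
The right-hand side tends to zero, by (\ref{eqDebt}) and the summability of $\pi^{i}$. The proposed plan satisfies this relation with equality, so $\sum_{\tau}\pi^{i}_{\tau}p_{\tau}\cdot(x_{\tau}-x^{i}_{\tau})\leq0$. By concavity,
\[
\rho^{i}_{\tau}u^{i}(x_{\tau})\leq\rho^{i}_{\tau}u^{i}(x^{i}_{\tau})+\pi^{i}_{\tau}p_{\tau}\cdot(x_{\tau}-x^{i}_{\tau}).
\]
Taking $x=e^{i}$ shows that $U^{i}(x^{i})$ is finite. Summing for general $x$ then gives $U^{i}(x)\leq U^{i}(x^{i})$. Thus $A\in\A^{*}$.

For the second part, enumerate the nodes as $\tau_{1},\tau_{2},\ldots$. Let $\mathcal{C}(R_{1},\ldots,R_{m})$ be the set of $A$ for which some pair $(\xi,a)$, with $\Vert a\Vert\leq1$, is such that $\xi$ solves $f^{A,a}$ and $\xi\in S_{\tau_{l}}(a,R_{l})$ for all $l\leq m$. These pairs range over a compact set. By Lemma \ref{lemmaSpan}(c), each $\mathcal{C}(R_{1},\ldots,R_{m})$ is therefore closed, and
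\[
\A_{D}=\bigcup_{(R_{1},R_{2},\ldots)}\ \bigcap_{m\geq1}\mathcal{C}(R_{1},\ldots,R_{m}).
\]
So $\A_{D}$ results from the Suslin operation applied to closed sets. This operation preserves the Baire property in every topological space, and it preserves Lebesgue measurability in Euclidean spaces (Kechris 1995, Section 29).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoCD}]
At a spot optimum, $p_{\ell}\omega_{\tau\ell}=\sum_{i}\alpha^{i}_{\ell}\,(p\cdot x^{i})$ for every commodity $\ell$. Choose $\beta^{i}\in\R^{L}$ such that $\beta^{i}\cdot\alpha^{h}$ equals one if $h=i$ and zero otherwise. Then
\[
n^{i}_{\tau}(z)=p(z)\cdot N^{i}_{\tau},\qquad N^{i}_{\tau\ell}=\beta^{i}_{\ell}\omega_{\tau\ell}-e^{i}_{\tau\ell}.
\]
Let $Na$ be the stationary payoff process with $(Na)^{j}_{\tau}=\sum_{i}a_{ij}N^{i}_{\tau}$. By (\ref{eqAffine}), $f^{A+Na,a}=f^{A,0}$.

Let $\mathcal{S}$ be the space of stationary payoffs, and let $\mathcal{N}=\mathcal{S}\setminus\bigcup_{D\in\mathbb{N}}\A_{D}$. By Lemma \ref{lemmaImplement}, $\mathcal{N}$ is measurable and contains $\mathcal{S}\setminus\A^{*}$. Given $A\in\mathcal{S}$, take an integer $D>\Vert A\Vert_{\infty}$. Lemma \ref{lemmaExist} gives a solution $\xi\in X_{D}$ of $f^{A,0}$. There are countably many nodes, so Lemma \ref{lemmaSpan}(a) shows that $\xi$ is $a$-spanned at all of them for almost every $a$. Hence $A+Na\notin\mathcal{N}$ for almost every $a$ with $\Vert a\Vert\leq1$. By Tonelli's theorem and translation invariance,
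\[
0=\int_{\mathcal{S}}\int_{\Vert a\Vert\leq1}1_{\mathcal{N}}(A+Na)\,da\,dA=\operatorname{Leb}(\mathcal{N})\cdot\operatorname{Leb}\{a\mid\Vert a\Vert\leq1\}.
\]
Therefore $\mathcal{N}$ is null.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmaSum}]
Give $\G$ the product topology. As a countable product of complete metric spaces, it is a Baire space. Let $\mathcal{H}_{m}$ be the set of rules in $\G$ that have a solution in $Y_{m}$. This set is closed. Indeed, if a sequence of rules in $\mathcal{H}_{m}$ converges, then a subsequence of their solutions converges in $Y_{m}$, and its limit solves the limiting rule.

The sets $\mathcal{H}_{m}$ cover $\G$, so one of them contains a non-empty basic open set. Such a set restricts only finitely many factors. Every non-empty relatively open subset of a closed ball of $C(E_{k})$ contains a closed ball of positive radius, which gives $\G'$.
\end{proof}

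\begin{proof}[Proof of Lemma \ref{lemmaLinear}]
Let $\delta=\varepsilon/2$, and define $\phi:E_{k}\to\Delta\times\R$ by $\phi(z,y)=(p(z),d(z,y))$. Each fiber of $\phi$ is compact and is homeomorphic to a subset of a fiber of $p(\cdot)$. By Assumption \ref{assLight}, it is totally disconnected. It can therefore be partitioned into finitely many compact sets of arbitrarily small diameter.

It follows that each fiber is covered by a finite family of pairwise disjoint open subsets of $E_{k}$, on each of which $g$ oscillates by less than $\delta$. Call such a family \emph{fine}. Since $E_{k}$ is compact, a fine family that covers the fiber over a point also covers the preimage of a neighborhood of that point. By the Lebesgue number lemma, there is $\eta>0$ such that the preimage of any subset of $\phi(E_{k})$ of diameter at most $\eta$ is covered by a fine family.

Next, let $H=\{(p,d)\in\phi(E_{k})\mid\vert d-p\cdot v\vert\leq r/2\}$. I say that $v'$ \emph{separates} two points of $H$ if $d-p\cdot v'$ is positive at one of them and negative at the other. Any two distinct points $(p,d)$ and $(p',d')$ of $H$ are separated by some $v'$ with $\Vert v'-v\Vert_{\infty}<r$. To see this, put $s=d-p\cdot v$ and $s'=d'-p'\cdot v$, and recall that $p\cdot\one=p'\cdot\one=1$. If $s\neq s'$, take $v'=v+\frac{s+s'}{2}\one$. If $s=s'$, then $p_{\ell}\neq p'_{\ell}$ for some $\ell$, and we take
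\[
v'=v+s\one+\frac r4\Big(\iota_{\ell}-\frac{p_{\ell}+p'_{\ell}}{2}\one\Big),
\]
where $\iota_{\ell}$ is the $\ell$-th unit vector.

Separation is an open condition on the pair and on $v'$, and the pairs in $H$ at distance at least $\eta$ form a compact set. Hence there are non-empty open sets $O_{1},\ldots,O_{N}$, $N\geq1$, within distance less than $r$ of $v$, such that, for every choice of $v_{l}\in O_{l}$, each such pair is separated by some $v_{l}$.

Fix such a choice, and consider the open set
\[
\Omega=\{(z,y)\in E_{k}\mid\vert d(z,y)-p(z)\cdot v\vert<r/2,\ \ d(z,y)\neq p(z)\cdot v_{l}\text{ for all }l\}.
\]
The signs of the functions $d-p\cdot v_{l}$ partition $\Omega$ into finitely many open sets, each with an image under $\phi$ of diameter at most $\eta$. Split each of them by a fine family. This expresses $\Omega$ as a finite disjoint union of open sets $\Omega_{m}$ on which $g$ oscillates by less than $\delta$. Choose $\sigma_{m}\in\{-1,1\}$ such that $\sigma_{m}g>-\delta$ on $\Omega_{m}$.

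Let $h=\sigma_{m}\min\{1,\operatorname{dist}(\cdot,E_{k}\setminus\Omega)\}$ on $\Omega_{m}$, with the distance to the empty set equal to $+\infty$, and let $h=0$ outside $\Omega$. Then $h$ is continuous. Define
\[
g'=\operatorname{sgn}(g)\max\{\vert g\vert-\delta,0\}+\delta h.
\]
This function is continuous, and $\vert g'-g\vert\leq2\delta=\varepsilon$. On $\Omega_{m}$, the first term multiplied by $\sigma_{m}$ is nonnegative, and $\sigma_{m}h>0$. So $g'$ has no zero in $\Omega$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propRefine}]
Let $\G$ and $\varepsilon$ be given by Definition \ref{defStage}(ii). We may reduce $\delta$ so that $IM\delta\leq\min\{\varepsilon/2,r/8\}$.

\emph{Step 1: securing the node.} By Lemma \ref{lemmaSpan}(a) and (c), $Y$ is the union of the countably many compact sets $Y\cap S_{\tau}(a',R)$, where $R\in\mathbb{N}$ and $a'$ is a rational matrix with $\Vert a'-a\Vert\leq\delta$. By Lemma \ref{lemmaSum}, one of them, say $Y_{1}=Y\cap S_{\tau}(a',R)$, supports a box $\G^{1}$ that differs from $\G$ in finitely many factors.

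By (\ref{eqLip}), there is a finite set $F\subset\K$ such that, for $k\notin F$, the factor $\G^{1}_{k}$ contains the closed ball of radius $\varepsilon/2$ around $f^{A,a'}_{k}$. Also by (\ref{eqLip}),
\begin{equation}\label{eqTube}
\vert f^{A,a'}_{k}(\xi_{k})\vert\leq3r/8,\qquad\xi\in Y_{1},\ k\in\K.
\end{equation}
For $k\in F$, let $g_{k}$ and $\varepsilon_{k}$ be the center and the radius of $\G^{1}_{k}$.

\emph{Step 2: choosing the payoffs.} For $k\in F$, apply Lemma \ref{lemmaLinear} to $(k,a',A_{k},r,g_{k},\varepsilon_{k}/2)$. This gives open sets $O_{k,1},\ldots,O_{k,N_{k}}$. Let $\mathcal{W}$ be the product of all the sets $O_{k,l}$ and of the open ball of radius $\min\{\varepsilon/4,r/2\}$ around $(A_{k})_{k\notin F}$ in $\ell^{\infty}(\K\setminus F;\R^{L})$. Write its points as $((v_{k,l}),\tilde A)$.

A \emph{selection} is an element $c\in\prod_{k\in F}\{1,\ldots,N_{k}\}$. It defines a payoff process $A^{c}\in\mathbb{B}(A,r)$ by
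\[
A^{c}_{k}=v_{k,c_{k}}\quad(k\in F),\qquad A^{c}_{k}=\tilde A_{k}\quad(k\notin F).
\]
For each $c$, this defines a continuous open map from $\mathcal{W}$ to $\A$, so the preimage of $\mathcal{O}$ is open and dense in $\mathcal{W}$. There are finitely many selections. We can therefore fix a point of $\mathcal{W}$ for which $A^{c}\in\mathcal{O}$ for every $c$. Choose $0<r'\leq r/2$ such that $\overline{\mathbb{B}}(A^{c},r')\subseteq\mathcal{O}\cap\mathbb{B}(A,r)$ for every $c$.

\emph{Step 3: retaining one selection.} For $k\in F$, let $g'_{k}$ be the function that Lemma \ref{lemmaLinear} associates with the bundles $v_{k,l}$. It has no zero on the compact set
\[
T_{k}=\big\{(z,y)\in E_{k}\ \big\vert\ \vert f^{A,a'}_{k}(z,y)\vert\leq3r/8\ \text{ and }\ \vert f^{A^{c},a'}_{k}(z,y)\vert\geq r'/4\text{ for all }c\big\}.
\]
Choose $\varepsilon'>0$ such that $\varepsilon'\leq\min\{\varepsilon/4,r'/4\}$ and, for each $k\in F$, $\varepsilon'\leq\varepsilon_{k}/2$ and $\varepsilon'<\vert g'_{k}\vert$ on $T_{k}$.

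Let $\G^{2}$ be the box whose factors have radius $\varepsilon'$, with center $g'_{k}$ for $k\in F$ and center $f^{A^{c},a'}_{k}$ for $k\notin F$. The latter center does not depend on $c$. By the choice of $\varepsilon'$ and (\ref{eqLip}), $\G^{2}\subseteq\G^{1}$. Thus $Y_{1}$ supports $\G^{2}$.

Let $\xi\in Y_{1}$ solve a rule in $\G^{2}$. For $k\notin F$, we have $\vert f^{A^{c},a'}_{k}(\xi_{k})\vert\leq\varepsilon'\leq r'/4$. For $k\in F$, we have $\xi_{k}\notin T_{k}$. By (\ref{eqTube}), the inequality $\vert f^{A^{c},a'}_{k}(\xi_{k})\vert\leq r'/4$ then holds for some value of $c_{k}$, which is the only coordinate of $c$ on which it depends. Hence $\xi$ belongs to one of the compact sets
\[
Y^{c}=\{\xi\in Y_{1}\mid\vert f^{A^{c},a'}_{k}(\xi_{k})\vert\leq r'/4\text{ for all }k\in\K\}.
\]
So $\bigcup_{c}Y^{c}$ supports $\G^{2}$. By Lemma \ref{lemmaSum}, some $Y^{c}$ supports a box that differs from $\G^{2}$ in finitely many factors. Then $(A^{c},a',r',Y^{c})$ is a stage with all the required properties.
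\end{proof}

\begin{proof}[Proof of Theorem \ref{theoRefine}]
Choose $A^{0}$ and $r_{0}>0$ with $\overline{\mathbb{B}}(A^{0},r_{0})\subseteq\mathcal{U}$, so that $\Vert A^{0}\Vert_{\infty}+r_{0}<D$. Let $a_{0}=0$ and
\[
Y_{0}=\{\xi\in X_{D}\mid\vert f^{A^{0},0}_{k}(\xi_{k})\vert\leq r_{0}/4\text{ for all }k\in\K\}.
\]
Every rule in the box of radius $r_{0}/4$ around $f^{A^{0},0}$ satisfies the sign conditions of Lemma \ref{lemmaExist}, and its solutions lie in $Y_{0}$. Thus $(A^{0},a_{0},r_{0},Y_{0})$ is a stage.

Enumerate the nodes as $\tau_{1},\tau_{2},\ldots$. For $m\geq1$, apply Proposition \ref{propRefine} to the previous stage, with the node $\tau_{m}$, the set $\mathcal{O}_{m}$ and
\[
\delta_{m}=\frac{2^{-m}}{\max\{1,R_{1},\ldots,R_{m-1}\}}.
\]
This gives a stage $(A^{m},a_{m},r_{m},Y_{m})$ and an integer $R_{m}$.

The balls $\overline{\mathbb{B}}(A^{m},r_{m})$ are nested and their radii tend to zero. Hence $A^{m}$ converges to some $A\in\mathcal{U}\cap\bigcap_{m}\mathcal{O}_{m}$. Likewise, $a_{m}$ converges to some $a$ with $\Vert a\Vert\leq1$, and
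\[
\Vert a-a_{m}\Vert\leq\sum_{l>m}\delta_{l}\leq\frac{2^{-m}}{R_{m}}<\frac{1}{R_{m}},\qquad m\geq1.
\]

The compact sets $Y_{m}$ are nested, and each is non-empty because it supports a box. So their intersection is non-empty. Let $\xi$ belong to it. Then $\vert f^{A^{m},a_{m}}_{k}(\xi_{k})\vert\leq r_{m}/4$ for all $m$ and $k$, and (\ref{eqLip}) shows that $\xi$ solves $f^{A,a}$. Since $\xi\in S_{\tau_{m}}(a_{m},R_{m})$, Lemma \ref{lemmaSpan}(b) shows that $\xi$ is $a$-spanned at $\tau_{m}$, for every $m$. Therefore $A\in\A_{D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain}]
Fix $D\in\mathbb{N}$. By Lemma \ref{lemmaImplement}, the set $\mathbb{B}(0,D)\setminus\A_{D}$ has the Baire property. Suppose that it is not meager. Then it is comeager in some non-empty open set $\mathcal{U}\subseteq\mathbb{B}(0,D)$, so $\A_{D}\cap\mathcal{U}$ is meager. Hence there are dense open sets $\mathcal{O}_{m}\subseteq\A$ with $\A_{D}\cap\mathcal{U}\cap\bigcap_{m}\mathcal{O}_{m}=\emptyset$, which contradicts Theorem \ref{theoRefine}.

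By Lemma \ref{lemmaImplement} again,
\[
\A\setminus\A^{*}\subseteq\bigcup_{D\in\mathbb{N}}\big(\mathbb{B}(0,D)\setminus\A_{D}\big),
\]
and so $\A\setminus\A^{*}$ is meager. Since $\A$ is a Banach space, $\A^{*}$ contains a dense $G_{\delta}$ set.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Anderson, R. M. and R. C. Raimondo (2007). Incomplete markets with no Hart points. \emph{Theoretical Economics} 2, 115--133.

Araujo, A., M. R. P\'ascoa and J. P. Torres-Mart\'inez (2002). Collateral avoids Ponzi schemes in incomplete markets. \emph{Econometrica} 70, 1613--1638.

Bich, P. and B. Cornet (2004). Fixed-point-like theorems on subspaces. \emph{Fixed Point Theory and Applications} 2004, 159--171.

Cass, D. (2006). Competitive equilibrium with incomplete financial markets. \emph{Journal of Mathematical Economics} 42, 384--405.

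Duffie, D., J. Geanakoplos, A. Mas-Colell and A. McLennan (1994). Stationary Markov equilibria. \emph{Econometrica} 62, 745--781.

Duffie, D. and W. Shafer (1985). Equilibrium in incomplete markets I: A basic model of generic existence. \emph{Journal of Mathematical Economics} 14, 285--300.

Duffie, D. and W. Shafer (1986). Equilibrium in incomplete markets II: Generic existence in stochastic economies. \emph{Journal of Mathematical Economics} 15, 199--216.

Engelking, R. (1978). \emph{Dimension Theory}. Amsterdam: North-Holland.

Geanakoplos, J. and H. Polemarchakis (1986). Existence, regularity, and constrained suboptimality of competitive allocations when the asset market is incomplete. In W. Heller, R. Starr and D. Starrett (eds.), \emph{Essays in Honor of Kenneth J. Arrow}, Vol. 3. Cambridge: Cambridge University Press.

Hart, O. D. (1975). On the optimality of equilibrium when the market structure is incomplete. \emph{Journal of Economic Theory} 11, 418--443.

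Hern\'andez, A. and M. S. Santos (1996). Competitive equilibria for infinite-horizon economies with incomplete markets. \emph{Journal of Economic Theory} 71, 102--130.

Hirsch, M. D., M. Magill and A. Mas-Colell (1990). A geometric approach to a class of equilibrium existence theorems. \emph{Journal of Mathematical Economics} 19, 95--106.

Hurewicz, W. and H. Wallman (1941). \emph{Dimension Theory}. Princeton: Princeton University Press.

Husseini, S. Y., J.-M. Lasry and M. Magill (1990). Existence of equilibrium with incomplete markets. \emph{Journal of Mathematical Economics} 19, 39--67.

Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. New York: Springer.

Levine, D. K. (1989). Infinite horizon equilibrium with incomplete markets. \emph{Journal of Mathematical Economics} 18, 357--376.

Levine, D. K. and W. R. Zame (1996). Debt constraints and equilibrium in infinite horizon economies with incomplete markets. \emph{Journal of Mathematical Economics} 26, 103--131.

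Magill, M. and M. Quinzii (1994). Infinite horizon incomplete markets. \emph{Econometrica} 62, 853--880.

Magill, M. and M. Quinzii (1996). Incomplete markets over an infinite horizon: Long-lived securities and speculative bubbles. \emph{Journal of Mathematical Economics} 26, 133--170.

Moreno-Garc\'ia, E. and J. P. Torres-Mart\'inez (2010). On equilibrium existence in infinite horizon economies. Working Paper SDT 315, Universidad de Chile.

Radner, R. (1972). Existence of equilibrium of plans, prices, and price expectations in a sequence of markets. \emph{Econometrica} 40, 289--303.

Werner, J. (1985). Equilibrium in economies with incomplete financial markets. \emph{Journal of Economic Theory} 36, 110--119.

\endgroup
\end{document}
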